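# Gaps between points and symplecta in parapolar spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parapolar space has a *gap at* $k$ if no point outside a symplecton is collinear with exactly a $k$-dimensional subspace of it. We classify the locally connected parapolar spaces of symplectic rank at least $k+3$ with a gap at $k\ge 0$, by showing that they are the $(k+1)$-lacunary ones. The case $k=0$ solves a problem of Schillewaert and Van Maldeghem on imbrex geometries. It also reduces the three axioms in the Kasikova–Shult characterization of long root geometries to one.

## 1. Introduction

### 1.1 General context

Cooperstein [3] introduced parapolar spaces to describe the exceptional groups of Lie type by points and lines. If a point $p$ lies outside a symplecton (symp) $\xi$, then $p^\perp\cap\xi$ is a singular subspace. The main characterization theorems forbid one value of its dimension.

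Two values have been studied. For symplectic rank $d$, the value $d-2$ is the subject of the Cohen–Cooperstein theorem [2] and of Shult's Haircut Theorem [8]. The value $0$ is the first axiom of Kasikova and Shult [5, Theorem 1], who characterize long root geometries. They add two further axioms, one on a plane and a line meeting it, and one on the existence of special pairs.

Schillewaert and Van Maldeghem [6, Section 5.4] met the value $0$ in another form. For strong parapolar spaces of diameter 2 they consider the following weakening of their imbrex axiom.

> **(Imb\*)** If a point $x$ is collinear with no point of a line $L$, and $y_1\ne y_2$ lie on $L$, then the symps $\xi(x,y_1)$ and $\xi(x,y_2)$ share a line.

They pose the classification under (Imb\*), in symplectic rank at least 3, as an open problem. We know of no solution in the literature.

### 1.2 Informal description of the results

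We treat every value $k$ with $0\le k\le d-3$, where $d$ is the minimum symplectic rank. We assume neither constant symplectic rank nor further axioms. For uniform rank $d$, the values $0,\dots,d-2$ are thereby all covered, the last by [2, 8]. The values $-1$ and $d-1$ are not treated here.

### 1.3 Connection with lacunary parapolar spaces

De Schepper, Schillewaert, Van Maldeghem and Victoor [4] forbid a dimension for the intersection of two symps. Their key idea is that such a condition passes to point-residuals, with the dimension lowered by one, so that a single lowest case governs all others.

We apply this idea to a point and a symp, and descend to $k=0$. The new work is in that case: we prove that a gap at $0$ prevents two symps from meeting in exactly a line. The classification in [4] then identifies the geometry. The proof is synthetic, and its decisive steps rest on the fact that two lines of a projective plane meet.

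### 1.4 Structure of the paper

Section 2 states the results and Section 3 collects known facts. Assuming a gap at $0$, we study symps meeting in a line in Section 4 and symps meeting in a plane in Section 5. Section 6 settles the case $k=0$, and Section 7 contains the induction.

## 2. Main Results

We use the definitions and the notation for Lie incidence geometries of [4]. In particular, symps have finite rank and a polar space is not a parapolar space. A parapolar space of symplectic rank at least $\ell+1$ is *$\ell$-lacunary* if no two symps meet in exactly an $\ell$-dimensional subspace. It has a *gap at $k$* if $\dim(p^\perp\cap\xi)\neq k$ for every symp $\xi$ and every point $p\notin\xi$.

**Main Result 2.1.** *Let $k\ge0$. A locally connected parapolar space of symplectic rank at least $k+3$ has a gap at $k$ if and only if it is $(k+1)$-lacunary.*

**Main Result 2.2.** *Let $\Omega$ be a parapolar space of symplectic rank at least $k+3$ with a gap at $k\geq0$. If $k\ge1$, assume that $\Omega$ is locally connected and that its singular subspaces are finite-dimensional. Then $k\le4$ and $\Omega$ occurs in row $k$ of the following table.*

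| $k$ | $\Omega$ |
|---|---|
| 0 | $\mathsf A_{n,2}(\mathbb L)$ ($n\ge4$, possibly infinite), $\mathsf D_{5,5}(\mathbb K)$, $\mathsf E_{6,1}(\mathbb K)$; $\ \mathsf B_{n,2}(*)$, $\mathsf D_{n,2}(\mathbb K)$ ($n\ge4$), $\mathsf E_{6,2}(\mathbb K)$, $\mathsf E_{7,1}(\mathbb K)$, $\mathsf E_{8,8}(\mathbb K)$, $\mathsf F_{4,1}(*)$ |
| 1 | $\mathsf D_{n,n}(\mathbb K)^h$ ($n\ge5$), $\mathsf E_{6,1}(\mathbb K)$, $\mathsf E_{7,7}(\mathbb K)$ |
| 2 | $\mathsf E_{n,1}(*)^h$ ($n\ge6$), $\mathsf E_{7,7}(\mathbb K)$, $\mathsf E_{8,8}(\mathbb K)$ |
| 3 | $\mathsf E_{7,7}(\mathbb K)$, $\mathsf E_{8,8}(\mathbb K)$ |
| 4 | $\mathsf E_{8,8}(\mathbb K)$ |

Here $\mathbb K$ is a field, $\mathbb L$ is a skew field, and $h$ denotes a homomorphic image. In row $0$, the first three entries are strong and the others are not.

**Corollary 2.3.**

1. *A strong parapolar space of diameter 2 and symplectic rank at least 3 satisfying* (Imb\*) *is $\mathsf A_{n,2}(\mathbb L)$, $\mathsf D_{5,5}(\mathbb K)$ or $\mathsf E_{6,1}(\mathbb K)$.*
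2. *A non-strong parapolar space of symplectic rank at least 3, in which no point is collinear with exactly one point of a symp, is a long root geometry.*

## 3. Preliminaries

### 3.1 Polar and parapolar spaces

We write $p\perp q$ if $p$ and $q$ are collinear or equal. If noncollinear points $p,q$ lie in a symp, we denote it by $\xi(p,q)$. It contains $p^\perp\cap q^\perp$, and we refer to this as *convexity*. Two lines of a polar space are *opposite* if each point of either is collinear with exactly one point of the other. The following facts are standard [1, 7].

**Fact 3.1.** *In a parapolar space the following hold.*

(a) *If $p\notin\xi$, then $p^\perp\cap\xi$ is a singular subspace. Distinct symps meet in a singular subspace.*

(b) *If $a\perp b\perp c\perp d\perp a$ with $a\not\perp c$ and $b\ne d$, then these four points lie in a symp. In particular, each point of $ab$ is collinear with a point of $cd$.*

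(c) *If a point is collinear with a whole line of a symp of rank at least 3, then some symp contains that point and that line.*

**Fact 3.2.** *In a polar space of rank at least 2, the complement of $x^\perp$ is connected, so $x^\perp$ is a maximal subspace. The space is not the union of two proper subspaces, so any two points have a common non-neighbour. It contains three pairwise disjoint lines.*

### 3.2 The local structure

Let $\Omega$ have symplectic rank at least 3. Its singular subspaces are projective. The *residual* $\Omega_u$ at a point $u$ has as points and lines the lines and planes through $u$.

**Fact 3.3** ([7, Theorem 13.4.1]). *Each connected component of $\Omega_u$ is a polar space or a strong parapolar space. The symps and singular subspaces of $\Omega_u$ correspond to those of $\Omega$ through $u$, with rank and dimension lowered by one.*

We call $\Omega$ *locally connected* if every $\Omega_u$ is connected. This holds when $\Omega$ is strong.

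For a line $M$, let $\Omega_M$ have as points and lines the planes and singular 3-spaces through $M$. The symps through $M$ give subspaces of $\Omega_M$, which we call *blocks*. Two noncollinear points of $\Omega_M$ lie in a unique block, which contains their common neighbours, and Fact 3.1(a) holds for blocks. A block contains lines exactly when its symp has rank at least 4.

### 3.3 The classification of lacunary spaces

**Theorem 3.4** ([4, Main Result 2.1, Tables 1 and 2]). *Let $k\ge0$, and let $\Omega$ be locally connected, $(k+1)$-lacunary and of symplectic rank at least $k+3$, with finite-dimensional singular subspaces if $k\geq1$. Then $k\le4$ and $\Omega$ occurs in row $k$ of the table above.*

## 4. Symps meeting in a line

In Sections 4–6, $\Omega$ has symplectic rank at least 3 and a gap at $0$. The gap translates at once into the following.

**Lemma 4.1.** *In each residual $\Omega_u$, every point is collinear with or equal to some point of every symp. In particular, $\Omega$ is locally connected.*

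### 4.1 Prisms

**Lemma 4.2.** *Let $\xi_1\cap\xi_2$ be a line $M$, let $u\ne u'$ be points of $M$, and let $K_1\ni u$ and $K_1'\ni u'$ be lines of $\xi_1$ not contained in $M^\perp$. Then $K_1$ is coplanar with a unique line $K_2\ni u$ of $\xi_2$, and $K_1'$ with a unique line $K_2'\ni u'$ of $\xi_2$. The planes $\pi=\langle K_1,K_2\rangle$ and $\pi'=\langle K_1',K_2'\rangle$ have the following properties.*

(a) *Each $y\in\pi$ is collinear with exactly one point $y'\in\pi'$, and conversely.*

(b) *For each line $K\subset\pi$, the points $y'$ with $y\in K$ form a line $K'$, and $K\cup K'$ lies in a unique symp $\sigma_K$.*

(c) *We have $\pi^\perp\cap y'^\perp=\{y\}$ and $\pi^\perp\cap\sigma_K=K$. If $K\cap L=\{y\}$, then $\sigma_K\cap\sigma_L=yy'$.*

*Proof.* Let $q\in K_1\setminus\{u\}$. By the gap, $q^\perp\cap\xi_2$ contains a line through $u$. By convexity it meets $u'^\perp$ only in $u$, so it is exactly a line $K_2$. This line does not depend on $q$. The same holds with $\xi_1,\xi_2$ or $u,u'$ interchanged.

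(a) Points of $K_i$ have neighbours on $K_i'$. Any other $y\in\pi$ lies on a line $y_1y_2$ with $y_i\in K_i\setminus\{u\}$. Let $y_i'\in K_i'$ be collinear with $y_i$. Since $y_1\not\perp y_2'$, Fact 3.1(b) gives a neighbour of $y$ on $y_1'y_2'$.

For uniqueness, convexity first gives $u'^\perp\cap\pi=\{u\}$ and $u^\perp\cap\pi'=\{u'\}$. So if $y$ is collinear with a line of $\pi'$, then $y\ne u$, and this line meets $K_i'$ in a point $z_i\ne u'$. The point $z_1$ has no neighbour on $K_2$, so it is not collinear with a line of $\pi$. Its only neighbour in $\pi$ therefore lies on $K_1$, whence $y\in K_1$. Likewise $y\in K_2$, so $y=u$, a contradiction. The converse holds by symmetry.

(b) This follows from (a) and Fact 3.1(b).

(c) If $e\in\pi^\perp\cap u'^\perp$, then $e\in\xi_1\cap\xi_2$ by convexity, so $e=u$. Now let $y\neq u$ and $e\in\pi^\perp\cap y'^\perp$ with $e\ne y$. Then $e\notin\pi$ and $e\in\sigma_{uy}$. In that symp, $u'$ is collinear with a point of $ye\setminus\{y\}$. This point lies in $\pi^\perp\setminus\pi$, contradicting the first case.

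If $\pi^\perp\cap\sigma_K$ contained a plane, then $y'$, for $y\in K$, would be collinear with a line of it. Hence $\pi^\perp\cap\sigma_K=K$.

Finally, suppose $\sigma_K\cap\sigma_L$ contains a plane through $yy'$. A point $p\in K\setminus\{y\}$ is collinear with a line $yz$ of this plane. As $p^\perp\cap\sigma_L$ is singular and contains $L$ and $z$, we get $z\in\pi^\perp\cap y'^\perp$, a contradiction. ∎

We call $(\pi,\pi')$ a *prism*, and the symps $\sigma_K$ its *sides*.

### 4.2 Pencils and bridges

In this subsection we work in $\Delta=\Omega_u$, with two symps satisfying $\xi_1\cap\xi_2=\{x\}$. For a symp $\xi\ni x$, put $A(\xi)=\xi\setminus x^\perp$.

By Lemma 4.2, each point of $A(\xi_1)$ is collinear with exactly one point of $\xi_2$, and that point lies in $A(\xi_2)$. We call the line joining them a *rail*. Rails correspond to the planes $\pi$ of Lemma 4.2.

**Lemma 4.3.** *All points of a rail $L$ are at distance 2 from $x$. The symps $\xi(x,w)$, $w\in L$, pairwise meet in $\{x\}$, and this set of symps does not depend on $L$.*

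*Proof.* These symps are the sides $\sigma_K$ with $u\in K$. They are also the symps determined by $M$ and the other lines of $\pi'$ through $u'$, and we may use the same $\pi'$ for every rail. ∎

We call this set the *pencil* of $\xi_1,\xi_2$. Since $L$ is a rail for any two members, any two members determine the same pencil and the same rails.

A *bridge* is a plane through $x$ that meets two members in lines. A line through $x$ in a member is *bridged* if it lies in a bridge.

**Lemma 4.4.** *Let $\xi\neq\xi'$ be members of the pencil.*

(a) *If $a\in\xi\cap x^\perp$ and $a\ne x$, then $a^\perp\cap\xi'$ is $\{x\}$ or a line.*

(b) *A bridge $B$ meets every member in a line, its* trace*, and every line of $B$ through $x$ is a trace. Distinct bridges meet only in $x$. If a line $\ell\not\subset x^\perp$ of $\xi$ meets $B\setminus\{x\}$, then the rails map $\ell\setminus x^\perp$ into a line of $\xi'$ meeting $B\setminus\{x\}$.*

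(c) *If a plane $I\ni x$ of $\xi$ contains three bridged lines, then all lines of $I$ through $x$ are bridged, and the traces of their bridges on $\xi'$ lie in a plane.*

*Proof.* (a) Take $q\in A(\xi)\cap a^\perp$, and let $r\in\xi'$ be on the rail through $q$. Suppose $a^\perp\cap\xi'$ contains a plane through $x$. Then $r$ is collinear with a line of that plane. This line and $q$ lie in $\xi(a,r)$, so $q$ has a neighbour in $\xi'\cap x^\perp$. This is impossible.

(b) Let $B$ meet the members $\xi_1,\xi_2$ in lines $N_1,N_2$. Let $L=q_1q_2$ be a rail with $q_i\in\xi_i$, and let $a_i\in N_i$ be collinear with $q_i$. The symp $\xi(q_1,a_2)$ contains $L$, $a_1a_2$, $q_1a_1$ and $q_2a_2$. So each $w\in L$ has a neighbour on $a_1a_2$, which lies in $\xi(x,w)$, and each point of $a_1a_2$ arises in this way. Also each point of $q_1a_1$ has a neighbour on $q_2a_2$. By (a), a trace determines its bridge.

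(c) Let $N,\tilde N,\hat N$ be the three lines. Take $q\in A(\xi)$, and let $a,\tilde a,\hat a$ be its neighbours on them. Choose $q_1\in qa\setminus\{q,a\}$ and put $q_2=q\tilde a\cap q_1\hat a$. By (b), the rails map $q,q_1,q_2$ to pairwise collinear points of $\xi'$. The singular subspace they span contains points $a',\tilde a'\neq x$ of the bridges through $N$ and $\tilde N$. Hence $a'\perp\tilde a'$, while $a\not\perp\tilde a'$ by (a). By Fact 3.1(b), every point of $a\tilde a$ has a neighbour on $a'\tilde a'$. ∎

Two planes $P,P'$ with $P\cap P'=\{x\}$ are *linked* if a point of $P\setminus\{x\}$ is collinear with a point of $P'\setminus\{x\}$. In the next lemma, $x$ is any point of $\Delta$.

**Lemma 4.5.** *Let $P\cap P'=\{x\}$, with $P,P'$ not linked. Let $N_1\ne N_2$ and $N_1'\ne N_2'$ be lines through $x$ in $P$ and $P'$ respectively, and let $B_i$ be the symp containing $N_i\cup N_i'$. Suppose that no point of $(B_1\cap B_2)\setminus\{x\}$ is collinear with the whole of one of these four lines. Then no point of $A(B_1)$ is collinear with a point of $A(B_2)$.*

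*Proof.* As the planes are not linked, neither lies in $B_1$ or $B_2$. By hypothesis, $B_1\cap B_2$ is $\{x\}$ or a line $R$.

Suppose $q_1\perp q_2$ with $q_i\in A(B_i)$. Let $a_i\in N_i$ and $b_i\in N_i'$ be collinear with $q_i$. By convexity, $q_1$ is collinear with neither $a_2$ nor $b_2$, and symmetrically for $q_2$. Put $\eta=\xi(q_1,a_2)$, and note that $x\notin\eta$.

We have $x^\perp\cap\eta=a_1a_2$. Otherwise this subspace contains a plane, and hence a point collinear with $q_1$ and $q_2$. Such a point lies in $B_1\cap B_2$ and is collinear with $N_1$.

Choose $\tilde q_1\in q_1a_1\setminus\{q_1,a_1\}$, and let $\tilde q_2\in q_2a_2$ be collinear with it. Then $\tilde q_i\in A(B_i)$, and the lines $q_1q_2$ and $\tilde q_1\tilde q_2$ are disjoint because $q_2\not\perp a_1$. Let $\tilde b_i\in N_i'$ be collinear with $\tilde q_i$. Since $a_1\not\perp b_1$, we have $\tilde b_1\ne b_1$.

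The lines $b_1b_2$ and $\tilde b_1\tilde b_2$ of $P'$ meet in a point $b\notin N_1'$. By Fact 3.1(b), $b$ is collinear with points $q\in q_1q_2$ and $\tilde q\in\tilde q_1\tilde q_2$, neither of which is collinear with $x$. As $b$ has no neighbour on $a_1a_2$, it is not in $\eta$. So $q\perp\tilde q$.

We claim that $\xi(x,q)=\xi(x,\tilde q)$. Both contain $b$. If $B_1\cap B_2=\{x\}$, both belong to the pencil of $B_1,B_2$, so they coincide.

Now let $B_1\cap B_2=R$, and let $r\in R$ be collinear with $q_1$. Since $q_1^\perp\cap B_2$ is singular, $r\perp q_2$. Hence $r\perp q$ and $R\subset\xi(x,q)$. Likewise $R\subset\xi(x,\tilde q)$. Moreover $b\not\perp r$, for otherwise $b\in\xi(r,b_1)=B_1$ and $P'\subset B_1$. So both symps equal $\xi(b,r)$, and the claim holds.

Consequently $x$ is collinear with a point of $q\tilde q$. That point lies in $x^\perp\cap\eta=a_1a_2$ and is collinear with $b$. This links $P$ and $P'$, a contradiction. ∎

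**Lemma 4.6.** *Two distinct bridges have coplanar traces on some member of the pencil.*

*Proof.* Suppose the bridges are not linked. Lemma 4.5, applied to their traces on $\xi_1$ and $\xi_2$, then contradicts the existence of rails. So they are linked. By Lemma 4.4(a),(b), two collinear points giving a link lie in the same member. ∎

**Lemma 4.7.** *For each member $\xi$, some other member contains a line through $x$ that is not bridged. Consequently, for each $q\in A(\xi)$, the rail through $q$ lies in a symp $\theta$ with $\theta\cap\xi=\{q\}$, and $\theta$ contains a point $z\perp x$ with $z\not\perp q$.*

*Proof.* Suppose all lines through $x$ in the other members are bridged. By Lemmas 4.6 and 4.4(c), the traces of all bridges on $\xi$ are pairwise coplanar. They span a singular subspace $S\ni x$.

Fix a member $\xi'\neq\xi$. By Lemma 4.4(b), the rails map each line of $A(\xi')$ into a line of $\xi$ meeting $S$. Since $A(\xi')$ is connected, its image $A(\xi)$ lies in the singular subspace $\langle r,r^\perp\cap S\rangle$, for any $r\in A(\xi)$. This contradicts Fact 3.2.

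Now let $N\subset\xi'\ne\xi$ be a line through $x$ that is not bridged. Let $z\in N$ be collinear with the point in which the rail through $q$ meets $\xi'$. Put $\theta=\xi(q,z)$. This symp contains the rail, so $x\notin\theta$. A line in $\theta\cap\xi$ would contain a point $c\perp x$. Then $c\perp z$, and $N$ would lie in the bridge $\langle x,c,z\rangle$. ∎

**Lemma 4.8.** *Every point of $\Delta$ is at distance at most 2 from $x$.*

*Proof.* Let $D$ be the set of such points. We first show that $D$ is a subspace. Let $w_1\neq w_2$ be points of $D$ on a line $L$. We may assume that $L\cap x^\perp=\emptyset$. If $\xi(x,w_1)\cap\xi(x,w_2)=\{x\}$, apply Lemma 4.3 to these two symps. Otherwise $w_1$ is collinear with a point $z\in x^\perp$ of the intersection. Then $z\perp w_2$ by Fact 3.1(a), so $L\subset z^\perp\subset D$.

Suppose $w\notin D$. Each symp $\zeta\ni w$ contains a point $a_\zeta\perp x$, by Lemma 4.1. By Fact 3.2,
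$$\zeta\cap D=\zeta\cap a_\zeta^\perp .$$

Let $q\in\xi_1$ be collinear with $w$. Then $q\in A(\xi_1)$. Let $L$ be the rail through $q$, and take $\theta$ and $z$ as in Lemma 4.7. The subspace $D$ contains $z^\perp\cap\theta$ and $q$, so $\theta\subset D$.

No symp $\zeta$ contains $w$ and $L$, since $a_\zeta$ would then lie in all members of the pencil. As $\Delta$ is strong, $w$ is collinear with all of $L$.

Take a line $N\ni q$ of $\theta$ that is not coplanar with $L$. Since $w^\perp\cap\theta$ is singular, $w$ is not collinear with all of $N$, so $w$ and $N$ lie in a symp $\zeta$. The point $a_\zeta$ is collinear with all of $N$. It lies in $\xi_1\setminus\{q\}$, hence not on $N$. So $\zeta$ has rank at least 3, and it contains the line $wq$. By Fact 3.1(c), some symp contains $w$ and $L$, a contradiction. ∎

### 4.3 Exposed symps

We return to $\Omega$. A symp is *exposed* if it meets some symp in exactly a line. A plane $\alpha$ is *far from* a symp $\sigma$ if $\alpha\cap\sigma$ is a line $K$ and $\alpha^\perp\cap\sigma=K$. The plane $\pi$ of a prism is far from all its sides.

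**Lemma 4.9.**

(a) *Every line of an exposed symp is its intersection with another symp.*

(b) *Let $\alpha$ be far from $\sigma$, with $K=\alpha\cap\sigma$. Let $M\not\subset K^\perp$ be a line of $\sigma$ that meets $K$ and lies in an exposed symp. Then some symp meets $\sigma$ exactly in $M$ and meets $\alpha$ in a line. In particular, $\sigma$ is exposed.*

(c) *If $\alpha$ is far from an exposed symp $\sigma$, and $K'\subset\sigma$ is opposite $K=\alpha\cap\sigma$, then there is a prism $(\alpha,\alpha')$ with $K'\subset\alpha'$ and $\sigma_K=\sigma$.*

*Proof.* (a) Suppose the line $M$ is such an intersection, and let $u\in M$. By Lemma 4.7, so is every line of the symp through $u$ that is not coplanar with $M$. By Fact 3.2, so is every line of the symp through $u$. Now use connectivity.

(b) Work in $\Omega_u$, where $u=K\cap M$. There $M$, $K$ and $\alpha$ become a point $x$, a point $w$ and a line $L\ni w$. Let $w'\in L\setminus\{w\}$. By convexity $x\not\perp w'$. By (a) and Lemma 4.8, the symp $\xi(x,w')$ exists. If it shared a line with $\sigma$, then $w$ would be collinear with a point $z$ of that line, and $z\perp w'$ by Fact 3.1(a). This is impossible, as $\alpha$ is far from $\sigma$.

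(c) Apply (b) to a line joining $K$ to $K'$, and then apply Lemma 4.2. ∎

## 5. Symps meeting in a plane

Let $(\alpha,\alpha')$ be a prism and $\theta$ a symp containing $\alpha$. A line $K\subset\alpha$ is *tangent* (for $\theta$) if $\theta\cap\sigma_K\ne K$. The intersection is then a plane, because $\alpha$ is far from $\sigma_K$. A point of $\alpha$ is *double* if it lies on two tangent lines.

**Lemma 5.1.**

(a) *Every tangent line contains a double point.*

(b) *A point $y$ is double if and only if $y'^\perp\cap\theta$ contains a plane through $y$. In that case all lines $K\ni y$ of $\alpha$ are tangent. Moreover, the pencil $\{\sigma_K: K\ni y\}$ in $\Omega_y$ has a bridge whose trace on $\sigma_K$ is $\langle y',\,y'^\perp\cap\theta\cap\sigma_K\rangle$.*

*Proof.* Let $y\in\alpha$. Note that $y'\notin\theta$. By the gap, $y'^\perp\cap\theta$ contains a line through $y$. Every such line is coplanar with a line $K\ni y$ of $\alpha$. It lies in $\sigma_K$ by convexity and differs from $K$, so $K$ is tangent. Hence the tangent lines cover $\alpha$. Given a tangent line, the tangent line through a point off it meets it. This proves (a).

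If $K\ni y$ is tangent, then $y'^\perp\cap\theta\cap\sigma_K$ is a line through $y$. By Lemma 4.2(c), two tangent lines through $y$ give two different such lines. These span a plane of $y'^\perp\cap\theta$, and with $y'$ they span the required bridge.

Conversely, suppose $y'^\perp\cap\theta$ contains a plane through $y$. Every line $K\ni y$ of $\alpha$ is coplanar with a line of that plane through $y$, so $K$ is tangent. ∎

Now let $\theta\cap\sigma$ be a plane $\Pi$. A line $\ell\subset\Pi$ is *joined* if there are collinear points $q\in\theta$ and $s\in\sigma$ with $q^\perp\cap\Pi=s^\perp\cap\Pi=\ell$.

**Lemma 5.2.** *Let $K$ be a line of $\Pi$.*

(a) *If $K$ is not joined, then every plane $\alpha\not\subset\Pi^\perp$ of $\theta$ through $K$ is far from $\sigma$.*

(b) *If $\sigma$ is exposed and some plane $\alpha\supset K$ of $\theta$ is far from $\sigma$, then every point of $\Pi\setminus K$ lies on a joined line.*

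*Proof.* (a) Let $q\in\alpha\setminus K$, and suppose $s\in(\alpha^\perp\cap\sigma)\setminus K$. If $s\in\Pi^\perp$, then $s\in\theta$ by convexity, so $s\in\Pi\cap q^\perp=K$. Hence $s\notin\Pi^\perp$, and the points $q,s$ show that $K$ is joined.

(b) Let $z\in\Pi\setminus K$. Choose a line $K'\subset z^\perp$ of $\sigma$ opposite $K$, and take the prism of Lemma 4.9(c). The line $K$ is tangent for $\theta$, so it contains a double point $y$. We have $y'^\perp\cap\Pi=yz$, and by Lemma 5.1(b) there is a point $q\in y'^\perp\cap\theta$ off $yz$. If $q$ were collinear with all of $K$, convexity would put it in $\sigma$, and hence on $yz$. So $q$ and $y'$ show that $yz$ is joined. ∎

**Lemma 5.3.** *If there is an exposed symp, then two symps of rank at least 4 meet in exactly a line.*

*Proof.* Take a prism $(\alpha_0,\alpha_0')$, a side $\sigma=\sigma_{K}$, and a plane $\Pi\supset K$ of $\sigma$. Since $\alpha_0$ is far from $\sigma$, the planes $\alpha_0$ and $\Pi$ lie in a symp $\theta$, and $\theta\cap\sigma=\Pi$.

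**Claim 1.** *There are distinct joined lines $\ell_1,\ell_2$, and a plane $\alpha\subset\theta$ far from $\sigma$ which meets $\Pi$ in a line $K^*$ missing $z=\ell_1\cap\ell_2$.*

By Lemma 5.2(b), there are distinct joined lines $\ell_1,\ell_2$ other than $K$. If $z\notin K$, take $\alpha=\alpha_0$. Otherwise pick a line $L\subset\Pi$ missing $z$. If $L$ is not joined, take $K^*=L$ and use Lemma 5.2(a). If $L$ is joined, replace $\ell_2$ by $L$. The new point $z$ is then off $K$, and we take $\alpha=\alpha_0$.

**Claim 2.** *There is a prism $(\alpha,\alpha')$ in which every point of $\alpha$ is double for $\theta$.*

Let $q_i\in\theta$ and $s_i\in\sigma$ show that $\ell_i$ is joined, and put $y_i=\ell_i\cap K^*$. Put $y_1'=s_1$, and choose $y_2'\in\langle\ell_2,s_2\rangle\setminus\ell_2$ collinear with $s_1$. Then $y_i'^\perp\cap K^*=\{y_i\}$, so $y_1'y_2'$ is opposite $K^*$. Take the prism of Lemma 4.9(c) for this line.

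The point $y_i'$ is collinear with the plane $\langle\ell_i,q_i\rangle$ of $\theta$, so $y_1$ and $y_2$ are double. Every point $y\in\alpha\setminus K^*$ lies on the tangent lines $yy_1$ and $yy_2$, so it is double too. Hence all lines of $\alpha$ are tangent, and the claim follows.

**Claim 3.** *In this prism, for every line $K_0\subset\alpha$ there is a line $K_1\ne K_0$ such that $\sigma_{K_1}$ has rank at least 4.*

Put $\Pi_0=\theta\cap\sigma_{K_0}$, and choose a plane $\tilde\Pi\supset K_0$ of $\sigma_{K_0}$ not contained in $\Pi_0^\perp$. Let $\tilde\theta$ be the symp containing $\alpha$ and $\tilde\Pi$. The line $K_0$ is tangent for $\tilde\theta$, so it contains a point $y$ that is double for $\tilde\theta$. This point is also double for $\theta$.

Lemma 5.1(b) now gives two bridges in $\Omega_y$. Their traces on $\sigma_{K_0}$ are not coplanar, because $\tilde\Pi\not\subset\Pi_0^\perp$. By Lemma 4.6, their traces on another member $\sigma_{K_1}$ are coplanar. They are distinct, so $\sigma_{K_1}$ contains a singular 3-space.

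Applying Claim 3 twice gives two sides of rank at least 4. They meet in a line by Lemma 4.2(c). ∎

**Lemma 5.4.** *Let $\xi\cap\sigma$ be a line $M$. In $\Omega_M$, let $P$ and $P'$ be lines of the blocks $\xi$ and $\sigma$, such that no point of $P$ is collinear with a point of $P'$. Then some point is collinear with all points of $P\cup P'$.*

*Proof.* Choose $N_1\ne N_2$ on $P$ and $N_1'\ne N_2'$ on $P'$. Let $B_i$ be the block through $N_i$ and $N_i'$. Neither block contains $P$ or $P'$.

Suppose first that some $j\in B_1\cap B_2$ is collinear with one of the four points, say $N_1$. Since $N_1^\perp\cap B_2$ is singular, $j$ is collinear with all of $P$. In $B_i$, the point $N_i'$ is collinear with a point $p_i$ of the line $jN_i$. If some $p_i$ equals $j$, the same argument shows that $j$ is collinear with all of $P'$, and we are done.

Otherwise the line $p_1p_2$ meets $P$ in a point $c$. If $N_1'\perp p_2$, then $N_1'\perp c$. If not, the block through $N_1'$ and $p_2$ contains $P'$ and $c$. In both cases $c$ has a neighbour on $P'$, contrary to assumption.

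So suppose that there is no such $j$. Then $B_1\cap B_2$ is empty or a single point of $\Omega_M$, and Lemma 4.5 applies in $\Omega_u$ for every $u\in M$, with $x=M$. The existence of rails excludes the empty case. Thus the symps $B_1,B_2$ of $\Omega$ meet in a plane $\Pi\supset M$.

We show that some line $\ell\ne M$ of $\Pi$ is joined. Take a line $K\ne M$ of $\Pi$. If it is not joined, then by Lemma 5.2(a) some plane of $B_1$ through $K$ is far from $B_2$. Consider a line other than $M$ through $K\cap M$ in the plane $N_2$. It lies in $B_2$ and in the exposed symp $\xi$. It is not contained in $K^\perp$, since $N_2$ and $\Pi$ are noncollinear in $\Omega_M$. By Lemma 4.9(b), $B_2$ is exposed. Lemma 5.2(b), applied to a point of $\Pi$ off $K\cup M$, now gives $\ell$.

Put $u=\ell\cap M$. In $\Omega_u$, the two points showing that $\ell$ is joined give collinear points of $A(B_1)$ and $A(B_2)$. This contradicts Lemma 4.5. ∎

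## 6. Parapolar spaces with a gap at 0

**Proposition 6.1.** *In a parapolar space of symplectic rank at least 3 with a gap at $0$, no two symps meet in exactly a line.*

*Proof.* Suppose otherwise. By Lemma 5.3, there are symps $\xi,\sigma$ of rank at least 4 meeting in a line $M$. Consider their pencil in $\Omega_u$, for some $u\in M$.

If all lines of $\xi$ through $x=M$ are bridged, then all members have rank at least 4, by Lemma 4.4(c). In that case Lemma 4.7 allows us to replace $\xi$ by another member, and $\sigma$ by any member different from it. So we may assume that $\xi$ contains a line through $x$ that is not bridged.

Pass to $\Omega_M$, where $\xi$ and $\sigma$ are disjoint blocks containing lines. Lemma 4.4(a) says:

$(\ast)$ *A point of one of two disjoint blocks is collinear with at most one point of the other.*

Choose a line $P\subset\xi$ through a point that has no neighbour in $\sigma$. Let $W$ be the set of points of $\sigma$ with a neighbour on $P$. By Lemma 4.4(c) and $(\ast)$, we have $|W|\le2$. By Fact 3.2, some line $P'\subset\sigma$ misses $W$. Lemma 5.4 gives a point $j$ collinear with all of $P\cup P'$, and $j\notin\xi\cup\sigma$ by $(\ast)$.

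Let $z\in\sigma\setminus j^\perp$, and let $B$ be the block through $z$ and $j$. As $j$ is collinear with all of $P$, $(\ast)$ forces $B$ to meet $\xi$, say in $c$. By convexity, the singular subspace $B\cap\sigma$ contains $z$ and $z^\perp\cap j^\perp\cap\sigma$. The point $c$ is collinear with a hyperplane of $B\cap\sigma$. By $(\ast)$, $B\cap\sigma$ is therefore a line, and $z^\perp\cap j^\perp\cap\sigma$ is a single point.

It follows that $j^\perp\cap\sigma=P'$, and that each point of $\sigma\setminus P'$ has exactly one neighbour on $P'$. By symmetry, $j^\perp\cap\xi=P$.

Now let $\ell\neq P'$ be a line of $\sigma$ meeting $P'$, and take $z\in\ell\setminus P'$. With $B$ and $c$ as above, $B\cap\sigma=\ell$. The block $B$ contains a point of $P$: either $c\in P$, or $c\not\perp j$ and $c^\perp\cap P\subset B$ by convexity. That point of $P$ has a neighbour on $\ell$. So $\ell$ meets $W$.

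There is such a line $\ell$ through each of the at least three points of $P'$, while each point of $W$ lies on only one of them. This contradicts $|W|\le 2$. ∎

## 7. Parapolar spaces with a gap at $k\geq 1$

We now descend through residuals, following the scheme of [4].

*Proof of Main Result 2.1.* We show by induction on $k$ that a gap at $k$, in symplectic rank at least $k+3$, prevents two symps from meeting in exactly a $(k+1)$-space. The case $k=0$ is Proposition 6.1.

Let $k\ge1$, and suppose that two symps meet in a $(k+1)$-space containing a point $u$. They lie in one component of $\Omega_u$. By Fact 3.3, this component is a parapolar space of symplectic rank at least $k+2$ with a gap at $k-1$. In it, the two symps meet in a $k$-space, contradicting the induction hypothesis.

Conversely, let $\Omega$ be locally connected and $(k+1)$-lacunary, and suppose that $S=p^\perp\cap\xi$ has dimension $k$, where $p\notin\xi$. Take $k+1$ successive residuals at points of $S$. Each is a strong parapolar space: the first by local connectivity, and the later ones because strong spaces of symplectic rank at least 3 are locally connected. The last residual is $0$-lacunary, and in it $p$ has no neighbour in $\xi$.

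We finish with an argument from [4]. By connectivity, some point $q$ is at distance exactly 2 from $\xi$, say from $s\in\xi$. The symp $\xi(q,s)$ shares a line with $\xi$, so $q$ has a neighbour in $\xi$. This is a contradiction. ∎

*Proof of Main Result 2.2.* For $k=0$, local connectivity follows from Lemma 4.1. Now combine Main Result 2.1 with Theorem 3.4. ∎

*Proof of Corollary 2.3.* Assume (Imb\*), and suppose that $p^\perp\cap\xi=\{y\}$ for some $p\notin\xi$. Choose $x\in\xi$ with $x\not\perp y$. By convexity, $x$ has no neighbour on the line $py$. So $\xi(x,p)\cap\xi$ contains a line. That line contains a neighbour of $p$, which must be $y$. The singular subspace $\xi(x,p)\cap\xi$ then contains both $x$ and $y$, which is absurd.

Hence (Imb\*) implies a gap at $0$. The two assertions now follow from the strong and the non-strong entries of row $0$, respectively. ∎
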